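\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mixed reaction terms with arbitrary gradient exponent]{Global solutions of elliptic equations with mixed reaction terms: symmetry and classification for every gradient exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive $C^1$ distributional solutions of
$$\Delta u-(N-2+2\rho)\frac{x\cdot\nabla u}{|x|^2}+\lambda\frac{u^\tau|\nabla u|^{1-\tau}}{|x|^{1+\tau}}=|x|^\theta u^q\quad\text{in }\R^N\setminus\{0\},\quad N\ge2.$$
Chen, C\^{\i}rstea and Miladinovic classified them for $q>1$ and $0\le\tau<1$. We remove the restriction on $\tau$. For $q>1$ and {\em all real} $\tau,\rho,\lambda,\theta$, we prove that every positive solution is radial, and we list the solutions with their exact behaviour at zero and at infinity. The known existence criterion remains valid unless $\tau>1$ and $\lambda>0$. In that range, new families appear and solutions exist for every $\theta\ne-2$. For $q\le1$, we give necessary and sufficient conditions for existence and show that symmetry can fail. Our symmetry theorem also covers $p$-Laplace equations with general scale-invariant first-order terms and general absorption.
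\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Isolated singularities of elliptic equations with absorption have been studied intensively since the work of Brezis and V\'eron \cite{BV} and V\'eron \cite{V} on $\Delta u=u^q$. For an equation invariant under rotations and scaling, three global questions arise. When do positive solutions exist in the punctured space? Are they radial? Can they all be listed? We consider these questions for
\begin{equation}\label{e1}
\Delta u-(N-2+2\rho)\frac{x\cdot\nabla u}{|x|^2}+\lambda\frac{u^\tau|\nabla u|^{1-\tau}}{|x|^{1+\tau}}=|x|^\theta u^q\quad\text{in }\R^N\setminus\{0\},
\end{equation}
where $N\ge2$ and $\rho,\lambda,\theta\in\R$. Chen, C\^{\i}rstea and Miladinovic \cite{CCM} answered all three when $0\le\tau<1$ and $q>1$. Here we answer them for every $\tau\in\R$ and $q>1$. We answer the first for every $q\in\R$ as well.

A {\em positive solution} is a function $0<u\in C^1(\R^N\setminus\{0\})$ for which the third term in \eqref{e1} is locally integrable and \eqref{e1} holds in distributions. The integrability is automatic for $\tau\le1$. If $\lambda=0$, then $\tau$ plays no role and we set $\tau=0$.

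The answers depend on
$$\beta=\frac{\theta+2}{q-1}\quad(q\ne1)\qquad\text{and}\qquad f(s)=s(s+2\rho)+\lambda|s|^{1-\tau}.$$
We define $f(0)\in[-\infty,\infty]$ by continuity. If $0<f(\beta)<\infty$, then \eqref{e1} has the solution
$$U(x)=\Lambda|x|^{-\beta},\qquad\Lambda=f(\beta)^{1/(q-1)}.$$
The modified Kelvin transform $u(x)\mapsto u(x/|x|^2)$ of \cite{CCM} replaces $(\rho,\theta)$ by $(-\rho,-\theta-4)$. It therefore replaces $\beta$ by $-\beta$ and $f(s)$ by $f(-s)$. We separate an exponential, a singular and a regular case:
$$\boxed{\begin{aligned}
&\textbf{Case }[E]:\ \tau=\lambda=-1,\\
&\textbf{Case }[S]:\ \tau>1\text{ and }\lambda>0,\\
&\textbf{Case }[R]:\ \text{all other pairs }(\tau,\lambda).
\end{aligned}}$$

$\bullet$ In Case $[E]$, we have $f(s)=2\rho s$. In the other cases, either $f\to+\infty$ or $f\to-\infty$ as $|s|\to\infty$, at least quadratically. The second alternative requires $\tau\le-1$.

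$\bullet$ In Case $[S]$, $f(0)=+\infty$ and $f$ is strictly convex on each half-line. Minimising $f(s)/|s|$ shows that $f$ has zeros if and only if
$$|\rho|\ge\Upsilon:=\frac{\tau+1}{2\tau}(\lambda\tau)^{\frac1{\tau+1}}.$$
There are then two simple zeros, or one double zero if $|\rho|=\Upsilon$, and they have the sign of $-\rho$. We write $s_*$ for the zero closest to $0$.

\medskip
{\bf Notation.} We set $\R_+=(0,\infty)$, and $\sim$ means that a quotient tends to $1$. If $f(\beta)>0$, let $(\varpi_-,\varpi_+)$ be the component of $\{f>0\}$ that contains $\beta$. For a finite endpoint, put
\begin{equation}\label{Phi}
\Phi_\pm(r)=r^{-\varpi_\pm}|\log r|^{\nu_\pm},\qquad
\nu_\pm=\lim_{s\to\varpi_\pm,\ s\in(\varpi_-,\varpi_+)}\frac{(s-\varpi_\pm)^2}{f(s)}\in[0,\infty).
\end{equation}
At a non-zero endpoint, $\nu_\pm=0$ if the zero is simple and $\nu_\pm=2/(1+\tau)$ if it is double (see Lemma~\ref{prof}). We say that $u$ has {\em coefficient $b\in(0,\infty]$ at zero} if, as $|x|\to0$,
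$$\begin{cases}
u(x)\sim U(x)&\text{when }b=\infty,\\
u(x)\sim b\,\Phi_-(|x|)&\text{when }b<\infty\text{ and }\varpi_-\text{ is finite},\\
\log u(x)\sim-|x|^{2\rho}/b&\text{when }b<\infty\text{ and }\varpi_-\text{ is infinite in Case }[E].
\end{cases}$$
The {\em coefficient $c$ at infinity} is defined in the same way, using $\varpi_+$ and $\Phi_+$. Finally, let
$$\mathcal I_\pm=(0,\infty]\ \text{ if $\varpi_\pm$ is finite or Case $[E]$ holds},\qquad\mathcal I_\pm=\{\infty\}\ \text{ otherwise}.$$

\subsection{Main results}

\begin{theorem}[Symmetry and classification for every $\tau$]\label{T1}
Let $q>1$ and $\tau,\rho,\lambda,\theta\in\R$.
\begin{itemize}
\item[(i)] Every positive solution of \eqref{e1} is radially symmetric.
\item[(ii)] In Cases $[R]$ and $[E]$, $|x|^\beta u$ is bounded for every positive solution $u$.
\item[(iii)] In all cases, positive solutions with $|x|^\beta u$ bounded exist if and only if $0<f(\beta)<\infty$. They then form the family
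$$\{u_{b,c}:\ (b,c)\in\mathcal I_-\times\mathcal I_+\},$$
where $u_{b,c}$ is the unique positive solution with coefficient $b$ at zero and $c$ at infinity. We have $u_{\infty,\infty}=U$. For every other pair, $u_{b,c}<U$ and $\log u_{b,c}$ is strictly concave in $\log|x|$.
\end{itemize}
\end{theorem}

\begin{rem}
Outside Case $[S]$, the existence criterion is thus $f(\beta)>0$, and (iii) lists all positive solutions. For example, if $\tau=-1$, $\lambda=-2$, $q=2$ and $0<\beta<2\rho$, then
$$u_{b,c}(x)=\left(\frac1b+\frac{|x|^\beta}{f(\beta)}+\frac{|x|^{2\rho}}c\right)^{-1},\qquad b,c\in(0,\infty].$$
\end{rem}

In Case $[S]$, both the criterion and the bound in (ii) fail. By the Kelvin transform, it suffices to treat $\theta\ge-2$.

\begin{theorem}[The remaining solutions in the singular case]\label{T2}
Let $q>1$, $\tau>1$ and $\lambda>0$.

$\bullet$ Let $\theta=-2$. Positive solutions of \eqref{e1} exist if and only if $|\rho|\ge\Upsilon$. If $\rho\ge\Upsilon$, then for each $b\in\R_+$ there is exactly one with $u\sim b\,\Phi_-$ at zero, and there are no others. Each satisfies
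\begin{equation}\label{logp}
u(x)\sim\lambda^{\frac1{q-1}}\left(\frac{q-1}{\tau-1}\log|x|\right)^{\frac{\tau-1}{q-1}}\quad\text{as }|x|\to\infty.
\end{equation}
Their Kelvin transforms give the solutions for $\rho\le-\Upsilon$.

$\bullet$ Let $\theta>-2$. Positive solutions exist whatever the sign of $f(\beta)$. Each one with $|x|^\beta u$ unbounded has a limit $c\in\R_+$ at infinity. For each $c\in\R_+$, the solutions with this limit are exactly the following.
\begin{itemize}
\item[(I)] If $f(\beta)>0$, one solution with $u\sim U$ at zero.
\item[(II)] If $f$ has zeros and $0<s_*\le\beta$, one solution that behaves as follows at zero. For $s_*<\beta$, $|x|^{s_*}u$ has a limit in $\R_+$. For $s_*=\beta$,
\begin{equation}\label{crit}
|x|^{\theta+2}u^{q-1}\sim\frac{|f'(\beta)|}{(q-1)|\log|x||}\ \text{ if }|\rho|>\Upsilon,\qquad
|x|^{\theta+2}u^{q-1}\sim\frac{2(q+\tau)}{(q-1)^2\log^2|x|}\ \text{ if }|\rho|=\Upsilon.
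\end{equation}
\item[(III)] If $f(\beta)>0$ and $\varpi_-$ is finite, one solution with $u\sim b\,\Phi_-$ at zero for each
$$b\in\R_+\ \text{ when }\varpi_->0,\qquad b\in[b_*c^{1-\varpi_-/\beta},\infty)\ \text{ when }\varpi_-<0.$$
Here $b_*>0$ depends only on the parameters of the equation.
\end{itemize}
\end{theorem}

The next result completes the existence theory and shows that $q>1$ cannot be dropped from Theorem~\ref{T1}(i). We do not classify the solutions for $q\le1$.

\begin{theorem}[The range $q\le1$]\label{T3}
Let $q\le1$ and $\tau,\rho,\lambda,\theta\in\R$. In Case $[E]$, \eqref{e1} always has positive solutions. In the other cases, the following hold.
\begin{itemize}
\item[(i)] For $q<1$, positive solutions exist if and only if $f(s_1)\ge0$ and $f(s_2)\ge0$ for some $s_1<\beta<s_2$.
\item[(ii)] For $q=1$, positive solutions exist if and only if $1\in f(\R)$ when $\theta=-2$, and if and only if $[0,\infty)\subset f(\R)$ when $\theta\ne-2$.
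\item[(iii)] If $q<1$ and $f(s)\to+\infty$ as $|s|\to\infty$ (for instance, if $\tau>-1$), then non-radial positive solutions exist for an unbounded set of $\theta$.
\end{itemize}
\end{theorem}

For $q=1$, symmetry already fails for the solution $e^{x_1}$ of $\Delta u=u$.

Our proof of symmetry does not depend on the special form of \eqref{e1}. Let $p>1$ and consider
\begin{equation}\label{eQ}
\Delta_pu+\frac{u^{p-1}}{|x|^p}\,G\left(\frac{x\cdot\nabla u}u,\frac{|x||\nabla u|}u\right)=K(|x|)\,g(u),
\end{equation}
where $G:\R\times\R_+\to\R$ and $K,g:\R_+\to\R_+$ are smooth. Put
$$H(a,y)=(p-1)y^p+(N-p)y^{p-2}a+G(a,y).$$

\begin{theorem}[Symmetry for quasilinear equations]\label{T4}
Suppose that, for some $q>p-1$, $k>p-1$ and $C_0>0$,
\begin{gather}
sg'(s)\ge q\,g(s)\quad\text{and}\quad s|K'(s)|\le C_0K(s)\qquad\text{for all }s>0,\notag\\
|H(a,y)|\ge y^k/C_0\quad\text{and}\quad|\nabla H(a,y)|\le C_0y^{k-1}\qquad\text{for }y\ge\max\{C_0,|a|\}.\label{HH}
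\end{gather}
Let $0<u\in C^1(\R^N\setminus\{0\})$ solve \eqref{eQ} weakly in $\{\nabla u\ne0\}$. Then $|x||\nabla u|/u$ is bounded and $u$ is radially symmetric.
\end{theorem}

Nothing is assumed about $G$ as $y\to0$. Equation \eqref{e1} corresponds to $p=2$ and
\begin{equation}\label{Hmodel}
H(a,y)=y^2-2\rho a+\lambda y^{1-\tau},\qquad\text{so that}\quad H(-s,|s|)=f(s).
\end{equation}
This $H$ satisfies \eqref{HH} with $k=\max\{2,1-\tau\}$, except in Case $[E]$.

\subsection{Applications of our results}
As observed in \cite{CCM}, the substitution $u=V^\alpha$ turns
$$\Delta(V^\alpha)+\mu\frac{x\cdot\nabla(V^\alpha)}{|x|^2}+\eta\frac{|\nabla V|^\alpha}{|x|^{2-\alpha}}=|x|^\theta V^{\alpha q}$$
into \eqref{e1} with $\tau=1-\alpha$, $\lambda=\eta\alpha^{-\alpha}$ and $2\rho=2-N-\mu$. That paper treats fast diffusion, $0<\alpha<1$. For $q>1$, Theorem~\ref{T1} gives all positive solutions in $\R^N\setminus\{0\}$ throughout the porous medium range $\alpha>1$.

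With $u=e^w$, Theorem~\ref{T4} shows that every $C^1$ solution of
$$\Delta w+\eta|x|^{m-2}|\nabla w|^m=|x|^\theta e^w\quad\text{in }\R^N\setminus\{0\}$$
is radial when $m>1$ and $\eta\ne0$. The equation with $\eta=0$ belongs to Case $[E]$.

\subsection{Comparison with previous works}
For $0\le\tau<1$, Theorem~\ref{T1} recovers Theorem~1.1 and Corollary~1.3 of \cite{CCM}. There, symmetry is deduced from a classification of the local behaviour of solutions, obtained with iterated barriers. We neither use nor extend that local classification. The profiles in \eqref{crit} have the same form as the local profiles in \cite[Theorem~1.4]{CCM}.

For $\tau=1$, $\rho=(2-N)/2$ and $N\ge3$, Theorem~\ref{T1} is due to C\^{\i}rstea and F\u arc\u a\c seanu \cite{CF1}. Bidaut-V\'eron and Chen \cite{BC} extended their classification to the $p$-Laplacian with $1<p<N$. This is \eqref{eQ} with $G$ constant and $K,g$ powers. Quasilinear operators and other absorption terms are suggested as an extension in \cite{CCM}, and Theorem~\ref{T4} provides the symmetry part of it.

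For a different equation, with a gradient factor in the absorption, C\^{\i}rstea and F\u arc\u a\c seanu \cite{CF2} found local radial solutions with constant and logarithmic profiles similar to those in Theorem~\ref{T2}. Non-radial solutions for sublinear absorption and $\tau=1$ go back to Bidaut-V\'eron and Grillot \cite{BG}.

Two obstacles arise outside $0\le\tau\le1$. For $\tau<0$, the mixed term is superlinear in the gradient and singular at $u=0$. Young's inequality then no longer bounds it by linear terms, which is how the a priori estimate of \cite{CCM} is obtained. For $\tau>1$, the term is singular at critical points, and in Case $[S]$ the estimate $u\le C|x|^{-\beta}$ is false.

\subsection{Strategy of the proofs}
We prove symmetry first, with no information on the asymptotic behaviour. In Section~\ref{sgrad}, we bound the gradient of $\log u$ on the cylinder $\R\times\Sp$. We use Bernstein's method, in the spirit of \cite{L,BGV}, and need no upper bound on $u$.

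In Section~\ref{ssym}, we apply a two-point maximum principle on each sphere. This technique comes from Ishii and Lions \cite{IL} and, on manifolds, from Andrews, Clutterbuck and Xiong \cite{AC,AX}. At the two contact points, the gradients are non-zero and have almost the same length and radial component. The first-order terms therefore almost cancel, and critical points are never met.

In Sections~\ref{sode}--\ref{ssing}, we study the radial solutions in the variables $-ru'/u$ and $r^{\theta+2}u^{q-1}$, which were used in \cite{BC} for $\tau=1$. The integral identities \eqref{J1} and \eqref{J2} give existence and uniqueness in the two-parameter families at once. Section~\ref{ssub} treats $q\le1$.

Throughout, $C$ and $c_0$ are positive constants that may change from line to line.

\part{Radial symmetry}

\section{A gradient estimate on the cylinder}\label{sgrad}

Let the hypotheses of Theorem~\ref{T4} hold and put $\kappa=q-p+1>0$. On $\R\times\Sp$, with the product metric and covariant derivative $D$, define
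$$w(t,\omega)=\log u(e^t\omega),\qquad y=|Dw|=|x||\nabla u|/u.$$
Equation \eqref{eQ} becomes
\begin{equation}\label{cyl}
\operatorname{div}(y^{p-2}Dw)+H(w_t,y)=Z(t,w):=e^{pt}K(e^t)\,g(e^w)\,e^{-(p-1)w},
\end{equation}
where $Z>0$, $Z_w\ge\kappa Z$ and $|Z_t|\le CZ$. In $\{y>0\}$, the equation is locally uniformly elliptic with smooth coefficients, so $w$ is smooth there \cite{GT}. In this set,
\begin{equation}\label{nondiv}
A^{ij}w_{ij}=B:=y^{2-p}(Z-H),\qquad A=I+(p-2)y^{-2}Dw\otimes Dw.
\end{equation}
The eigenvalues of $A$ are $1$ and $p-1$.

\begin{lemma}\label{grad}
There is a constant $L$ such that $|Dw|\le L$ on $\R\times\Sp$.
\end{lemma}

\begin{proof}
Let $P=y^2$ and $\ell=k+2-p>1$. We compute at points where $y\ge y_0$, with $y_0\ge1$ large. Differentiate \eqref{nondiv} in the direction $Dw$ and commute derivatives. The curvature term equals $\operatorname{Ric}(Dw,Dw)\ge0$. The derivative of $A$ in the direction $Dw$ is bounded by $C|DP|/y$. Hence
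$$\tfrac12A^{ij}P_{ij}\ge c_0|D^2w|^2+Dw\cdot DB-C|D^2w||DP|/y.$$
We have $Dw\cdot Dw_t=P_t/2$ and $|Dw\cdot Dy|\le|DP|/2$. By \eqref{HH} and the properties of $Z$,
$$Dw\cdot DB\ge\tfrac\kappa2y^{4-p}Z-Cy^{\ell-1}|DP|-C|B||DP|/y.$$
Since $|B|\le C|D^2w|$, Young's inequality gives
$$A^{ij}P_{ij}\ge c_0\,(B^2+y^{4-p}Z)-Cy^{\ell-1}|DP|-C|DP|^2/P.$$
If $Z\le|H|/2$, then $B^2\ge c_0y^{2\ell}$. Otherwise, $y^{4-p}Z\ge c_0y^{\ell+2}$. With $\gamma=\min\{1,\ell-1\}$, we obtain
\begin{equation}\label{bern}
A^{ij}P_{ij}\ge c_0y^{\ell+1+\gamma}-Cy^{\ell-1}|DP|-C|DP|^2/P.
\end{equation}

Fix $t_0$ and let $\zeta=1-(t-t_0)^2$. Suppose that $\zeta^{2/\gamma}P$ has a positive maximum on $\{|t-t_0|\le1\}$, and that $y\ge y_0$ at a maximum point. There, $|DP|\le CP/\zeta$ and $A^{ij}P_{ij}\le CP/\zeta^2$. By \eqref{bern},
$$y^{\ell+1+\gamma}\le C\left(y^{\ell+1}/\zeta+y^2/\zeta^2\right).$$
As $\ell-1+\gamma\ge2\gamma$, this yields $\zeta y^\gamma\le C$. So the maximum of $\zeta^{2/\gamma}P$, and with it $P(t_0,\cdot)$, is bounded independently of $t_0$.
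\end{proof}

\section{Proof of Theorem~\ref{T4} and of Assertion (i) in Theorem~\ref{T1}}\label{ssym}

\subsection{Proof of Theorem~\ref{T4}}
Suppose that $w(t_0,\cdot)$ has oscillation $3\eps>0$ for some $t_0$. Let $\varphi(d)=\eps(1-e^{-d})$. For small $\delta>0$, consider
$$\Theta(t,\omega_1,\omega_2)=w(t,\omega_1)-w(t,\omega_2)-\varphi(\operatorname{dist}(\omega_1,\omega_2))-\delta\sqrt{1+t^2}.$$
By Lemma~\ref{grad}, $\Theta$ attains its maximum, and this is at least $\eps$. At a maximum point, write $X_i=(t,\omega_i)$ and $d=\operatorname{dist}(\omega_1,\omega_2)$. Then
\begin{equation}\label{gap}
w(X_1)-w(X_2)\ge\eps,\qquad\eps/L\le d\le\pi.
\end{equation}
We keep $\eps$ fixed and let $\delta\to0$.

Let $\omega(\cdot)$ be a unit-speed great circle with $\omega(0)=\omega_2$ and $\omega(d)=\omega_1$. Denote its tangent by $\mathbf e_1$, and let $\mathbf e_2,\dots,\mathbf e_{N-1}$ be orthonormal vectors perpendicular to its plane. For small $h_1,h_2$ and $j\ge2$,
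\begin{align}
&\operatorname{dist}(\omega(d+h_1),\omega(h_2))\le d+h_1-h_2,\label{d1}\\
&\operatorname{dist}(\omega_1\cos h_1+\mathbf e_j\sin h_1,\ \omega_2\cos h_2+\mathbf e_j\sin h_2)\le\sqrt{d^2+(h_1-h_2)^2}.\label{d2}
\end{align}
For \eqref{d2}, use the curve $\omega(s)\cos h(s)+\mathbf e_j\sin h(s)$ with $h$ affine. Since $\varphi$ is increasing, $\Theta$ still has a maximum at $h_1=h_2=0$ when the distance is replaced by these smooth upper bounds. This also covers $d=\pi$.

The first-order conditions are
$$w_1(X_i)=\varphi'(d)\ge\eps e^{-\pi},\qquad w_j(X_i)=0\quad(j\ge2),\qquad|w_t(X_1)-w_t(X_2)|\le\delta.$$
In particular, $w$ is smooth near $X_1$ and $X_2$. The values of $(w_t,y)$ at the two points lie in a fixed compact subset of $\R\times\R_+$ and differ by $O(\delta)$.

At $X_i$, put $\alpha_i=1/A^{tt}$ and $\mu_i=A^{t1}/A^{tt}$. The $(t,1)$ block of $A$ has determinant $p-1$. Thus \eqref{nondiv} at $X_i$ reads
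$$\alpha_iB=D^2w(\partial_t+\mu_i\mathbf e_1,\partial_t+\mu_i\mathbf e_1)+(p-1)\alpha_i^2w_{11}+\alpha_i\sum_{j\ge2}w_{jj}.$$
Write $[\,\cdot\,]$ for the value at $X_1$ minus the value at $X_2$. We take second derivatives in $h$ along three variations.

$\bullet$ Replacing $t$ by $t+h$ and taking $h_i=\mu_ih$ in \eqref{d1} gives
$$[D^2w(\partial_t+\mu\mathbf e_1,\partial_t+\mu\mathbf e_1)]\le\varphi''(d)(\mu_1-\mu_2)^2+\delta\le\delta.$$

$\bullet$ Taking $h_1=\alpha_1h$ and $h_2=-\alpha_2h$ in \eqref{d1} gives
$$[\alpha^2w_{11}]\le\varphi''(d)(\alpha_1+\alpha_2)^2\le-c_0\eps.$$

$\bullet$ Taking $h_i=\sqrt{\alpha_i}\,h$ in \eqref{d2} gives
$$[\alpha w_{jj}]\le\varphi'(d)(\sqrt{\alpha_1}-\sqrt{\alpha_2})^2/d=O(\delta^2).$$

Adding, we find $[\alpha B]\le-c_0\eps+O(\delta)$. On the other hand, $[\alpha y^{2-p}H]=O(\delta)$. By \eqref{gap}, $Z(X_1)\ge e^{\kappa\eps}Z(X_2)$, while the quotient of the two values of $\alpha y^{2-p}$ tends to $1$. So $[\alpha y^{2-p}Z]\ge0$ for small $\delta$, and $[\alpha B]\ge-C\delta$. This contradiction proves Theorem~\ref{T4}.\qed

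\subsection{The exponential case}
Theorem~\ref{T1}(i) now follows in Cases $[R]$ and $[S]$. From here on, $p=2$, $\kappa=q-1$ and, for $q\ne1$,
$$v=w+\beta t=\log(|x|^\beta u).$$

\begin{lemma}\label{caseE}
In Case $[E]$ with $q>1$, the function $v$ is bounded above and independent of $\omega$.
\end{lemma}

\begin{proof}
By \eqref{cyl}, $v$ is a smooth solution of $\Delta v-2\rho v_t+2\rho\beta=e^{\kappa v}$ on the cylinder. Let $\zeta$ be as in Lemma~\ref{grad}. At a maximum point of $\zeta^2e^{\kappa v}$, we have $\Delta v\le C/\zeta^2$ and $|v_t|\le C/\zeta$. Hence $\zeta^2e^{\kappa v}\le C$, and so $v\le C_1$ everywhere.

The spherical mean $M\ge0$ of $C_1-v$ satisfies $M''-2\rho M'=O(1)$. Therefore $M\le C(1+t^2+e^{2\rho t})$.

Fix $\mathbf e\in\Sp$ and let $\phi(t,\omega)=v(t,\omega)-v(t,\omega-2(\omega\cdot\mathbf e)\mathbf e)$. Then $\Delta\phi-2\rho\phi_t$ has the sign of $\phi$. So $\psi=\sqrt{1+\phi^2}-1$ satisfies $\Delta\psi-2\rho\psi_t\ge0$, and it vanishes where $\omega\cdot\mathbf e=0$. Integration by parts shows that
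$$Y(t)=\int_{\{\omega\cdot\mathbf e>0\}}\psi(t,\omega)\,\omega\cdot\mathbf e\,d\omega\qquad\text{satisfies}\qquad Y''-2\rho Y'\ge(N-1)Y,\quad0\le Y\le CM.$$
Let $m_\pm=\rho\pm\sqrt{\rho^2+N-1}$, so that $m_-<\min\{0,2\rho\}$ and $m_+>\max\{0,2\rho\}$. For $\eps>0$, the function $Y-\eps(e^{m_-t}+e^{m_+t})$ is negative for large $|t|$ and has no positive maximum. Letting $\eps\to0$ gives $Y\equiv0$. Thus $v$ is invariant under every reflection of the sphere.
\end{proof}

\part{Existence and classification}

\section{Radial solutions and their asymptotic profiles}\label{sode}

Let $q\ne1$. For radial $u$, put $\sigma=-ru'/u$ and $z=e^{\kappa v}=r^{\theta+2}u^{q-1}$, as functions of $t=\log r$. Then \eqref{e1} is equivalent to
\begin{equation}\label{sys}
\sigma'=f(\sigma)-z,\qquad v'=\beta-\sigma,
\end{equation}
with $\sigma$ locally absolutely continuous. Positive radial solutions correspond to {\em complete} solutions of \eqref{sys}, meaning those defined on all of $\R$. The Kelvin transform changes the signs of $t,\sigma,\beta,\rho$. Every statement about $t\to+\infty$ therefore has a mirror image about $t\to-\infty$, and we use both.

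System \eqref{sys} defines a continuous local flow on $\R^2$. Indeed, it is smooth if $\sigma\ne0$ or $\tau=1$. If $\tau\ne1$, then $f(0)\in\{0,\pm\infty\}$. Near a point with $\sigma=0$, the function $1/(f(\sigma)-z)$ is then continuous, Lipschitz in $v$, and of one sign for $\sigma\ne0$. So $\sigma$ is strictly monotone there, and \eqref{sys} is equivalent to the well-posed system
\begin{equation}\label{sys2}
\frac{dt}{d\sigma}=\frac1{f(\sigma)-z},\qquad\frac{dv}{d\sigma}=\frac{\beta-\sigma}{f(\sigma)-z}.
\end{equation}
A solution continues as long as $\sigma$ stays bounded. We often use the following crossing rule:
\begin{equation}\label{cross}
\begin{gathered}
\text{$\sigma$ passes strictly downwards through any level $s$ with $f(s)\le0$;}\\
\text{in Case $[S]$, it passes strictly upwards through the level $0$.}
\end{gathered}
\end{equation}

Until Section~\ref{ssub}, we assume $q>1$. There is an equilibrium only if $0<f(\beta)<\infty$, namely $Q=(\beta,\log\Lambda)$. The system is smooth near $Q$, with Jacobian determinant $-\kappa f(\beta)<0$ at $Q$. So $Q$ is a hyperbolic saddle, and its eigenvectors have non-zero $v$-components.

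\begin{lemma}\label{ends}
Let $(\sigma,v)$ be a non-constant complete solution. Then $v$ has at most one critical point. It is a strict maximum with $z<f(\beta)$ or a strict minimum with $z>f(\beta)$. As $t\to+\infty$, one of the following holds:
\begin{itemize}
\item[(a)] $0<f(\beta)<\infty$ and $(\sigma,v)\to Q$;
\item[(b)] $v\to-\infty$ and $\sigma\to s\ge\beta$, where $f(s)=0$ or, in Case $[E]$ only, $s=+\infty$;
\item[(c)] $v\to+\infty$, $\sigma\to0$, $\beta\ge0$, and Case $[S]$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
At a critical point, $\sigma=\beta$ and $z\ne f(\beta)$, which gives the two types. Every local maximum is thus lower than every local minimum. This rules out two consecutive critical points. In particular, $v$ has a limit in $[-\infty,\infty]$.

Suppose $z\to z_\infty<\infty$. For large $t$, each level $s$ with $f(s)\ne z_\infty$ can be crossed in one direction only. These levels are dense unless $f\equiv0$, in which case $\sigma'<0$. So $\sigma$ has a limit $s\in[-\infty,\infty]$, and $f(s)=z_\infty$ if $s$ is finite. If $z_\infty>0$, then $v$ converges, so $s=\beta$ and (a) holds. If $z_\infty=0$, then (b) holds, because $|\sigma|\le L$ outside Case $[E]$ by Lemma~\ref{grad}.

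Suppose $z\to\infty$. Lemma~\ref{caseE} excludes Case $[E]$, so $|\sigma|\le L$. In Case $[R]$, $f$ is bounded above on $[-L,L]$, and we would get $\sigma'\to-\infty$, which is impossible. In Case $[S]$, given $\eps>0$, we have $\sigma'\le-1$ whenever $|\sigma|\ge\eps$ and $t$ is large. As $\sigma$ is bounded, this forces $|\sigma|<\eps$ eventually. Hence $\sigma\to0$ and $\beta=\lim v'\ge0$.
\end{proof}

Lemma~\ref{ends} and its mirror image prove Theorem~\ref{T1}(ii).

\begin{lemma}\label{prof}
Let $f(\beta)>0$, and let a complete solution satisfy $\sigma\to\varpi_+$ as $t\to+\infty$. Assume that $\sigma<\varpi_+$ eventually, or that $\varpi_+\ne0$ is a simple zero of $f$. Then $u$ has a finite coefficient $c$ at infinity. If $\varpi_+=\infty$, then also $\sigma\sim2\rho e^{2\rho t}/c$.
\end{lemma}

\begin{proof}
Since $\varpi_+>\beta$, we have $z\le Ce^{-\delta t}$ for some $\delta>0$ and all large $t$.

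If $\varpi_+=\infty$, then Case $[E]$ holds with $\rho>0$, and $(e^{-2\rho t}\sigma)'=-e^{-2\rho t}z$. So $e^{-2\rho t}\sigma$ has a finite limit. It is positive, since otherwise $\sigma=e^{2\rho t}\int_t^\infty e^{-2\rho s}z\,ds\to0$. Integrating gives the claim.

Now let $\varpi_+$ be finite. Put $\eps=\varpi_+-\sigma$ and $F(\eps)=f(\varpi_+-\eps)$. Then
$$\eps'=-F(\eps)+z,\qquad\frac d{dt}\log(r^{\varpi_+}u)=\eps.$$
If $\eps$ is not eventually positive, then $\eps<0$ by \eqref{cross}, and the zero is simple. So $|\eps|'\le-c_0|\eps|$ for large $t$, $\eps$ is integrable, and we are done. Assume $\eps>0$. As $\eps\to0^+$, one of the following holds:
\begin{itemize}
\item[(A)] $\nu_+=0$ and $F(\eps)\ge c_0\eps^j$ for some $j\in(1,2)$;
\item[(B)] $\nu_+>0$ and $F(\eps)=\eps^2/\nu_++O(\eps^{2+\gamma})$ for some $\gamma\in(0,1)$.
\end{itemize}
Indeed, if $\varpi_+=0$, then $F$ is a positive finite sum of powers whose lowest exponent is at most $2$. At a multiple zero $s\ne0$, differentiating $f(s)/s$ gives $\lambda\tau|s|^{-\tau-1}=1$ and $f''(s)=1+\tau$. Here $\tau\ne-1$, since otherwise $f\equiv0$.

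Under (A), the function $Mt^{-1/(j-1)}$ with $M$ large is a strict super-solution of $\eps'=-c_0\eps^j+Ce^{-\delta t}$. So $\eps$ is integrable.

Under (B), $\eps'\ge-C\eps^2$ gives $1/\eps\le Ct$. Hence
$$(1/\eps)'=1/\nu_++O(\eps^\gamma)+O(t^2e^{-\delta t}).$$
This yields first $\eps\sim\nu_+/t$ and then $\eps=\nu_+/t+O(t^{-1-\gamma})$.

In both cases, $\log(r^{\varpi_+}u)-\nu_+\log t$ has a finite limit.
\end{proof}

\section{Proof of Assertion (iii) in Theorem~\ref{T1}}\label{sbdd}

{\bf Step 1.} {\em If $\sigma>\beta$ on $(t_0,t_1)$, where $t_0\ge-\infty$, and $\sigma\to\beta$ as $t\searrow t_0$, then $f(\sigma)>z$ on $(t_0,t_1)$.}

Let $Y=f(\sigma)-z$. At a zero of $Y$, we have $0<f(\sigma)<\infty$. So $f$ is smooth there, and $Y'=\kappa z(\sigma-\beta)>0$. If $Y\le0$ at some time, it follows that $Y<0$ at all earlier times in the interval. Then $\sigma$ decreases from $\beta$, which is a contradiction.

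\medskip
{\bf Step 2.} {\em The possible orbits.}

Let $(\sigma,v)$ be non-constant and complete, with $v$ bounded above. Then $v$ has no minimum. Otherwise, $z$ would increase from a value above $f(\beta)$ to the limit $f(\beta)$, by Lemma~\ref{ends}. So $v$ has a maximum, or it is monotone and the orbit tends to $Q$ at the end where $v$ is largest. In both cases $0<z<f(\beta)$ on $\R$.

By Step~1 and its mirror image, $\sigma$ is strictly increasing with values in $(\varpi_-,\varpi_+)$. By Lemma~\ref{ends}, at an end where the orbit does not tend to $Q$, $\sigma$ tends to the corresponding $\varpi_\pm$. This endpoint must be finite outside Case $[E]$. If $f(\beta)=\infty$, then $\beta=0$ in Case $[S]$, and $f$ would need zeros of both signs. This is impossible, so $0<f(\beta)<\infty$.

Assume $0<f(\beta)<\infty$ from now on. Apart from $Q$, the only candidates are:
\begin{itemize}
\item the branch $\Gamma_+$ of the unstable manifold of $Q$ with $v<\log\Lambda$;
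\item the branch $\Gamma_-$ of the stable manifold of $Q$ with $v<\log\Lambda$;
\item the orbits $\Gamma_h$ through $(\beta,h)$, for $h<\log\Lambda$.
\end{itemize}
On $\Gamma_+$ and on the forward half of $\Gamma_h$, $\sigma$ cannot return to $\beta$, because $z<f(\beta)$. Step~1 then gives $\beta<\sigma<\varpi_+$. These orbits exist for all positive times if $\varpi_+$ is finite. They also do so in Case $[E]$, where $\sigma'\le2|\rho\sigma|$.

Hence $\Gamma_\pm$ is complete exactly when $\mathcal I_\pm=(0,\infty]$, and $\Gamma_h$ is complete exactly when both conditions hold. By Lemma~\ref{prof}, the coefficients on $\Gamma_+$, $\Gamma_-$ and $\Gamma_h$ are $(\infty,c)$, $(b,\infty)$ and $(b,c)$, with $b,c$ finite.

Put $k_\pm=\varpi_\pm-\beta$ for a finite endpoint and $k_\pm=2\rho$ for an infinite one. Replacing $v(t)$ by $v(t-t_0)$ multiplies $b$ by $e^{k_-t_0}$ and $c$ by $e^{k_+t_0}$. So each finite coefficient occurs exactly once on $\Gamma_\pm$. Moreover,
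\begin{equation}\label{Jdef}
J=\frac{\log c}{k_+}-\frac{\log b}{k_-}
\end{equation}
depends only on the orbit. Writing $J(h)$ for its value on $\Gamma_h$, it remains to prove the following.

\medskip
{\bf Step 3.} {\em If $\mathcal I_-=\mathcal I_+=(0,\infty]$, then $J:(-\infty,\log\Lambda)\to\R$ is a bijection.}

Parametrise $\Gamma_h$ by $\sigma\in(\varpi_-,\varpi_+)$, writing $v=v_h(\sigma)$ and $t=t_h(\sigma)$ with $t_h(\beta)=0$. Distinct orbits do not meet. So $v_h$ and, by \eqref{sys2}, $t_h'$ are increasing and continuous in $h$.

For $h_1>h_2$, let $W=v_{h_1}-v_{h_2}>0$ and $T=t_{h_1}-t_{h_2}$. Then
$$T'\ge0,\qquad W'=(\beta-\sigma)T',\qquad W(\beta)=h_1-h_2.$$
Thus $W$ and $T$ have finite limits at $\varpi_\pm$. Let $c_1,c_2$ be the coefficients at infinity. If $\varpi_+$ is finite, then $v=\log c-k_+t+\nu_+\log t+o(1)$, and so
$$\frac{\log(c_1/c_2)}{k_+}=T(\varpi_+)+\frac{W(\varpi_+)}{\varpi_+-\beta}
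=\frac{h_1-h_2}{\varpi_+-\beta}+\int_\beta^{\varpi_+}\left(1-\frac{\sigma-\beta}{\varpi_+-\beta}\right)T'\,d\sigma.$$
If $\varpi_+=\infty$, the same formula holds with $1/\infty=0$, because $\sigma\sim2\rho e^{2\rho t}/c$. Adding the mirror identity gives
\begin{equation}\label{J1}
J(h_1)-J(h_2)=(h_1-h_2)\left(\frac1{\varpi_+-\beta}+\frac1{\beta-\varpi_-}\right)+\int_{\varpi_-}^{\varpi_+}\chi\,(t_{h_1}'-t_{h_2}')\,d\sigma,
\end{equation}
where $\chi(\sigma)=1-(\sigma-\beta)/(\varpi_\pm-\beta)>0$ for $\pm(\sigma-\beta)\ge0$.

At least one endpoint is finite. So $J$ is strictly increasing and tends to $-\infty$ as $h\to-\infty$. It is continuous by dominated convergence. As $h\nearrow\log\Lambda$, the time spent by $\Gamma_h$ near $Q$ tends to infinity, so the integral in \eqref{J1} forces $J(h)\to+\infty$.

This proves Step~3. Step~2 also gave $z<f(\beta)$ and the strict monotonicity of $\sigma$, which are the last claims in (iii). Theorem~\ref{T1} is proved.\qed

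\section{Proof of Theorem~\ref{T2}}\label{ssing}

We assume Case $[S]$ and $\beta\ge0$. If $f$ has zeros, let $I_*$ be the open interval between $0$ and $s_*$. By convexity, $f$ is monotone on $I_*$.

\subsection{Two auxiliary results}

\begin{lemma}\label{star}
If $f$ has zeros and $s_*\le\beta$, there is exactly one complete orbit $\Gamma_*$ on which $\sigma\in I_*$ for all $t$. Along it, $v$ increases from $-\infty$ to $+\infty$, while $\sigma(-\infty)=s_*$ and $\sigma(+\infty)=0$.
\end{lemma}

\begin{proof}
By \eqref{cross}, orbits can leave the strip $I_*\times\R$ only backwards in time if $s_*>0$, and only forwards if $s_*<0$. The points of $I_*\times\{0\}$ whose orbits leave through a given side form an open non-empty set. The two sets are disjoint, so some orbit never leaves the strip. It is complete.

On any such orbit, $v'>0$. Also, $\beta\notin I_*$ and $f\in\{0,\infty\}$ on $\partial I_*$. So alternative (a) of Lemma~\ref{ends} is excluded at both ends, and the stated limits follow.

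Given two such orbits, translate time so that $v_1(0)=v_2(0)$, and suppose $\sigma_1(0)<\sigma_2(0)$. The function $\phi=v_1-v_2$ satisfies
$$\phi'=\sigma_2-\sigma_1,\qquad\phi''=z_1-z_2+f(\sigma_2)-f(\sigma_1).$$
If $s_*<0$, then $f$ increases on $I_*$, so $\phi'\ge\phi'(0)>0$ for $t>0$. If $s_*>0$, then $f$ decreases on $I_*$, and the same bound holds for $t<0$. Both contradict $\phi'(\pm\infty)=0$.
\end{proof}

\begin{lemma}\label{infty}
Let $v\to+\infty$ as $t\to+\infty$ along a complete solution. If $\beta>0$, then $u$ has a limit in $\R_+$ at infinity. If $\beta=0$, then \eqref{logp} holds.
\end{lemma}

\begin{proof}
We know that $\sigma\to0$. Let $\beta>0$ and fix $\delta>0$ with $\delta(\tau-1)<\kappa\beta$. Since $v'\to\beta$, we have $\sigma'\le-1$ whenever $|\sigma|\ge e^{-\delta t}$ and $t$ is large. As in Lemma~\ref{ends}, this forces $|\sigma|<e^{-\delta t}$ eventually. So $(\log u)'=-\sigma$ is integrable.

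Let $\beta=0$. Put $\eps=-\sigma=v'$, which is eventually positive, and $R=z\eps^{\tau-1}$. Then
$$\eps'=\eps^{1-\tau}(R-\lambda+o(1)),\qquad R'/R=\kappa\eps+(\tau-1)\eps'/\eps.$$
Fix $\eta>0$. If $|R-\lambda|\ge\eta$ at a large time, then $R'$ has the sign of $R-\lambda$, so the inequality persists. Then $|\eps'|\ge1$ from that time on, contradicting $\eps\to0$. Hence $R\to\lambda$. Integrating $(z^{1/(\tau-1)})'=\frac\kappa{\tau-1}R^{1/(\tau-1)}$ gives \eqref{logp}.
\end{proof}

\subsection{The case $\theta=-2$}
Here $f(\beta)=\infty$, so $v$ has no minimum. By Theorem~\ref{T1}(iii), $v$ is unbounded above, so it has no maximum either. Thus $v$ is monotone.

Suppose it is increasing. Then $\sigma<0$ and $\sigma(+\infty)=0$. By Lemma~\ref{ends}, $\sigma(-\infty)$ is a negative zero of $f$, so $\rho\ge\Upsilon$. By \eqref{cross}, $\sigma>s_*$ on $\R$, and the orbit is $\Gamma_*$.

Conversely, $\Gamma_*$ exists when $\rho\ge\Upsilon$, and then $\varpi_-=s_*$. Lemmas~\ref{prof} and \ref{infty} give its behaviour, and time translation produces each $b$ once. Decreasing solutions are the mirror images and require $\rho\le-\Upsilon$.

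\subsection{The case $\theta>-2$}
Let $v$ be unbounded above. By Lemma~\ref{ends}, $v(+\infty)=+\infty$ and $v$ is bounded above near $-\infty$. A minimum is excluded as in Section~\ref{sbdd}, so $\sigma<\beta$ on $\R$. By Lemma~\ref{infty}, $u$ tends to some $c\in\R_+$. Time translation produces each $c$ exactly once on the orbit. It remains to list these orbits.

\medskip
{\bf Step 1.} {\em Alternative} (I).

If $v(-\infty)$ is finite, then $f(\beta)>0$ and the orbit is the branch $\Gamma^\uparrow$ of the unstable manifold of $Q$ with $v>\log\Lambda$. Conversely, $0<\sigma<\beta$ on $\Gamma^\uparrow$, by \eqref{cross} and because $z>f(\beta)$. So $\Gamma^\uparrow$ is complete, and $v\to+\infty$ along it.

On all other orbits, $v(-\infty)=-\infty$ and $\sigma(-\infty)$ is a zero $s\le\beta$ of $f$. In particular, $s_*\le\beta$.

\medskip
{\bf Step 2.} {\em Alternative} (II).

Let $0<s_*\le\beta$ and consider $\Gamma_*$ as $t\to-\infty$. The function $\eps=s_*-\sigma>0$ satisfies $\eps'=z-f(s_*-\eps)<z$. If $s_*<\beta$, then $z$, and hence $\eps$, decays exponentially. So $r^{s_*}u$ has a limit in $\R_+$.

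Let $s_*=\beta$, so that $\eps=v'\to0$. We use the following consequence of the variation of constants formula. If $dR/d\xi=m-(a+o(1))R$ as $\xi\to-\infty$, and $R=O(e^{a'|\xi|})$ with $0<a'<a$, then $R\to m/a$.

If the zero is simple, then $R=\eps/z\le e^{o(|t|)}$ satisfies $R'=1-(|f'(\beta)|+o(1))R$. Hence $(1/z)'=-\kappa R\to-\kappa/|f'(\beta)|$.

If the zero is double, then $f''(\beta)=1+\tau$. The function $R=\eps^2/z=O(e^{\kappa|v|})$ satisfies $dR/dv=2-(q+\tau+o(1))R$. Hence $R\to2/(q+\tau)$, and $(z^{-1/2})'=-\kappa\sqrt R/2$.

Integration gives \eqref{crit}. Note that $f(\beta)\le0$ implies $0<s_*\le\beta$. Steps 1 and 2 therefore provide solutions for every $\beta>0$.

\medskip
{\bf Step 3.} {\em If $v(\pm\infty)=\pm\infty$ on an orbit other than $\Gamma_*$, then $f(\beta)>0$, $s=\varpi_-$, and $u\sim b\,\Phi_-$ at zero for some $b\in\R_+$.}

If $s_*<0$, then $\varpi_-=s_*$. By \eqref{cross} and $\sigma(+\infty)=0$, we have $\sigma>s_*$ on $\R$. So $s=s_*$, and Lemma~\ref{prof} applies. This argument also covers $\Gamma_*$ when $s_*<0$.

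If $s_*>0$, then $\sigma>0$ on $\R$ by \eqref{cross}. Since the orbit is not $\Gamma_*$, we have $\sigma\ge s_*$ at some time, and so $\sigma>s_*$ near $-\infty$. If the zero is double, then $s=s_*<\sigma<\beta$ there, and Lemma~\ref{prof} applies.

Otherwise, let $s^*>s_*$ be the second zero. As $\sigma$ decreases while it lies in $[s_*,s^*]$, we must have $s=s^*$. If $s^*=\beta$, then $v''=z-f(\sigma)\ge c_0v'>0$ near $-\infty$. This makes $v'$ integrable there, which is false. Hence $\varpi_-=s^*<\beta$, and Lemma~\ref{prof} applies again.

\medskip
{\bf Step 4.} {\em Alternative} (III).

Let $f(\beta)>0$ and let $\varpi_-$ be finite. Write $\Gamma_*$ and $\Gamma_-\cup\{Q\}\cup\Gamma^\uparrow$ as graphs $\sigma=S_*(v)$ and $\sigma=\overline S(v)$ over $\R$. Then $S_*<\overline S\le\beta$. Fix $v_0<\log\Lambda$, and put $\xi_*=S_*(v_0)$ and $\overline\xi=\overline S(v_0)$.

For $\xi\in[\xi_*,\overline\xi)$, the orbit through $(\xi,v_0)$ stays between the two graphs. It is complete and does not tend to $Q$, so it is a graph $\sigma=S_\xi(v)$ over $\R$.

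Every orbit in Step~3 arises in this way. It lies below $\overline S$, since $\sigma<\beta$ at $v=\log\Lambda$. It lies above $S_*$, since otherwise the lower bounds on $\sigma$ in Step~3 would confine it to $I_*\times\R$, contradicting Lemma~\ref{star}.

Define $J(\xi)$ by \eqref{Jdef}, now with $k_+=-\beta$ and $k_-=\varpi_--\beta$. It is again invariant under time translation. We have $dt/dv=1/(\beta-S_\xi)$ and
\begin{equation}\label{tv}
t=\frac{\log c-v}{k_+}+o(1)\quad(v\to+\infty),\qquad
t=\frac{\log b+\nu_-\log|v/k_-|-v}{k_-}+o(1)\quad(v\to-\infty).
\end{equation}
Therefore
\begin{equation}\label{J2}
J(\xi_1)-J(\xi_2)=\int_{\R}\left(\frac1{\beta-S_{\xi_1}(v)}-\frac1{\beta-S_{\xi_2}(v)}\right)dv.
\end{equation}
Since $S_\xi(v)$ is continuous and strictly increasing in $\xi$, so is $J$, by dominated convergence. The orbit $\Gamma_-$ needs infinite time to reach $Q$. By monotone convergence, $J(\xi)\to+\infty$ as $\xi\nearrow\overline\xi$.

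If $\varpi_-<0$, then $\Gamma_*$ has a coefficient $b\in\R_+$, and $J$ maps $[\xi_*,\overline\xi)$ onto $[J(\xi_*),\infty)$. The inequality $J\ge J(\xi_*)$ reads $b\ge b_*c^{1-\varpi_-/\beta}$, with $b_*=e^{(\beta-\varpi_-)J(\xi_*)}$.

If $\varpi_->0$, then Step~2 gives $t=v/(\beta-s_*)+O(1)$ on $\Gamma_*$ as $v\to-\infty$. Here either $s_*<\varpi_-$, or $s_*=\varpi_-$ and $\nu_->0$. Comparison with \eqref{tv} shows that the integral in \eqref{J2} is infinite for $\xi_2=\xi_*$. By monotone convergence, $J$ maps $(\xi_*,\overline\xi)$ onto $\R$.

This proves (III) and completes the proof of Theorem~\ref{T2}.\qed

\section{Optimal conditions for existence when $q\le1$}\label{ssub}

We now prove Theorem~\ref{T3}.

\subsection{Existence for $q<1$}
Here $\kappa<0$, so $z$ decreases when $v$ increases. If $0<f(\beta)<\infty$, we take $U$. If $f(\beta)=\infty$, start \eqref{sys} with $\sigma(0)=\beta=0$ and $z(0)>\max\{f(1),f(-1)\}$. By \eqref{cross}, $v$ has its maximum at $t=0$, so $z\ge z(0)$. Hence $|\sigma|<1$, and the solution is complete.

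Let $f(\beta)\le0$. Start with $\sigma(0)=\beta$ and $z(0)=\eta$ small. By \eqref{cross}, $\sigma<\beta$ for $t>0$ and $\sigma>\beta$ for $t<0$. Thus $z\le\eta$. In Case $[E]$, $|\sigma'|\le2|\rho\sigma|+\eta$, so the solution is complete.

In the other cases, assume the condition in (i). By the Kelvin transform, it suffices to bound $\sigma$ below for $t>0$ and small $\eta$. If $f(s)>0$ for some $s<\beta$, then $\sigma>s$ as soon as $\eta<f(s)$.

Otherwise, $f\le0$ on $(-\infty,\beta]$. Then $\tau\le-1$, $f\in C^2$, $f(s_1)=f'(s_1)=0$, and $\sigma$ decreases for $t>0$. Suppose $\sigma$ reaches $(s_1+\beta)/2$ at time $t_1$. For $t\ge t_1$, we have $z\le\eta e^{-2\delta(t-t_1)}$, where $\delta=|\kappa|(\beta-s_1)/4$. While $\eps=\sigma-s_1$ is positive, it satisfies
$$\eps'\ge-C\eps^2-\eta e^{-2\delta(t-t_1)}.$$
For small $\eta$, the function $\sqrt\eta\,e^{-\delta(t-t_1)}$ is a strict sub-solution that lies below $\eps$ at $t_1$. So $\sigma>s_1$ for all $t>0$.

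\subsection{Non-existence for $q<1$}
Suppose the condition in (i) fails outside Case $[E]$. We may assume $f<0$ on $(-\infty,\beta)$. Then $\tau\le-1$, $f(s)\le C-c_0s^2$, and any positive solution is of class $C^2$.

The function $M(t)=\max_\omega v(t,\omega)$ is locally semiconvex. Let $m$ be its right derivative. Evaluating \eqref{cyl} at maximum points gives
$$m'\ge e^{\kappa M}-f(\beta-m)$$
almost everywhere, and hence in the sense of measures.

If $m(t_0)>0$, then $m$ increases after $t_0$ and satisfies $m'\ge c_0m^2$. It would blow up in finite time. So $m\le0$ on $\R$, and $e^{\kappa M}\ge\eta>0$ for $t\ge0$.

If $M\to-\infty$, then $m\to+\infty$, because $f$ is bounded above. Otherwise, choose $\delta>0$ with $f\le\eta/2$ on $(-\infty,\beta+\delta]$. Then $m>-\delta$ at some positive time, and $m'\ge\eta/2$ from then on. Both alternatives contradict $m\le0$.

\subsection{The case $q=1$}
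The equation is $\Delta w+H=z(t):=e^{(\theta+2)t}$ on the cylinder, with $H$ as in \eqref{Hmodel}. Radial solutions satisfy $\sigma'=f(\sigma)-z(t)$. In Case $[E]$, this is linear and globally solvable. We exclude that case from now on.

If $\theta=-2$ and $f(s)=1$, take $u=|x|^{-s}$. Let $\theta\ne-2$ and $[0,\infty)\subset f(\R)$. We may assume $\theta>-2$. Then $f\to+\infty$ as $|s|\to\infty$, and $f$ has a smallest zero $s_0$. For each $T$, there is $s_T<s_0$ such that $f$ is finite on $[s_T,s_0]$ and $f(s_T)>z(T)$. A solution with $\sigma(-n)=s_0$ stays in $[s_T,s_0]$ on $[-n,T]$. As $n\to\infty$, the Arzel\`a--Ascoli theorem gives a solution on $\R$.

Conversely, $f(\R)\cap\R$ is either $\R$ or a closed half-line. If the condition in (ii) fails, there are thus a sign $\iota\in\{1,-1\}$, a number $a>0$ and a half-line of times $t$ on which
$$\iota\,(f(s)-z(t))\ge2a(1+s^2)\quad\text{for all }s\in\R.$$
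On an interval $|t-t_0|<\pi/(2a)$ in this half-line, let $\psi=-a^{-1}\log\cos(a(t-t_0))$. Then $\psi''=a(1+\psi'^2)$. If $w$ were a solution, $\iota w+\psi$ would attain an interior minimum, at which $Dw=-\iota\psi'\partial_t$. Since $Dw$ is continuous,
$$\Delta(\iota w+\psi)=\iota(z-H)+\psi''\le-a/2$$
in distributions near that point. This contradicts the minimum principle.

\subsection{Non-radial solutions}
Let $q<1$, and treat $\beta>0$ large as a parameter, with $\theta=\kappa\beta-2$. The function $U(x)e^{\psi(x/|x|)}$ solves \eqref{e1} if
$$\mathcal F(\beta,\psi):=\Delta_{\Sp}\psi+H\left(-\beta,\sqrt{\beta^2+|D\psi|^2}\right)-f(\beta)e^{\kappa\psi}=0.$$
On functions depending only on $\omega_N$, $\mathcal F$ is a smooth map from $C^{2,\alpha}(\Sp)$ to $C^{0,\alpha}(\Sp)$. It satisfies $\mathcal F(\beta,0)=0$ and $\mathcal F_\psi(\beta,0)=\Delta_{\Sp}+(1-q)f(\beta)$.

For each large integer $j$, choose $\beta_j$ with $(1-q)f(\beta_j)=j(j+N-2)$ and $f'(\beta_j)>0$, so that $\beta_j\to\infty$. The kernel of $\mathcal F_\psi(\beta_j,0)$ is spanned by the zonal harmonic $Y_j$, and its range is $Y_j^\perp$. This range does not contain $\mathcal F_{\beta\psi}(\beta_j,0)Y_j=(1-q)f'(\beta_j)Y_j$.

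Under these conditions, the Crandall--Rabinowitz theorem \cite[Theorem~1.7]{CR} gives zeros of $\mathcal F$ of the form $(\beta_j+o(1),\eps Y_j+o(\eps))$ as $\eps\to0$. For small $\eps\ne0$, the corresponding solutions are non-radial. Theorem~\ref{T3} is proved.\qed

\appendix
\section{Summary of the classification for $q>1$}

All positive solutions of \eqref{e1} are radial, and they are given by the following table.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Parameters & Solutions exist & Set of all positive solutions\\ \hline\hline
$\tau\le1$ or $\lambda\le0$ & iff $f(\beta)>0$ & $u_{b,c}$, $(b,c)\in\mathcal I_-\times\mathcal I_+$\\ \hline
$\tau>1$, $\lambda>0$, $\theta>-2$ & always & $u_{b,c}$ (if $f(\beta)>0$) and Theorem~\ref{T2} (I)--(III)\\ \hline
$\tau>1$, $\lambda>0$, $\theta<-2$ & always & Kelvin transforms of the previous row\\ \hline
$\tau>1$, $\lambda>0$, $\theta=-2$ & iff $|\rho|\ge\Upsilon$ & one solution and its dilations\\ \hline
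\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, {\em Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.

\bibitem{AX} B. Andrews and C. Xiong, {\em Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019), 1151--1197.

\bibitem{BC} M.-F. Bidaut-V\'eron and H. Chen, {\em A quasilinear elliptic equation with absorption term and Hardy potential}, arXiv:2410.11659.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro and L. V\'eron, {\em Local and global properties of solutions of quasilinear Hamilton--Jacobi equations}, J. Funct. Anal. 267 (2014), 3294--3331.

\bibitem{BG} M.-F. Bidaut-V\'eron and P. Grillot, {\em Asymptotic behaviour of the solutions of sublinear elliptic equations with a potential}, Appl. Anal. 70 (1999), 233--258.

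\bibitem{BV} H. Brezis and L. V\'eron, {\em Removable singularities for some nonlinear elliptic equations}, Arch. Rational Mech. Anal. 75 (1980), 1--6.

\bibitem{CCM} H. Chen, F. C. C\^{\i}rstea and A. Miladinovic, {\em Classification and symmetry of global solutions for nonlinear elliptic equations with mixed reaction terms}, arXiv:2511.17002.

\bibitem{CF1} F. C. C\^{\i}rstea and M. F\u arc\u a\c seanu, {\em Sharp existence and classification results for nonlinear elliptic equations in $\R^N\setminus\{0\}$ with Hardy potential}, J. Differential Equations 292 (2021), 461--500.

\bibitem{CF2} F. C. C\^{\i}rstea and M. F\u arc\u a\c seanu, {\em Elliptic equations with Hardy potentials and gradient-dependent absorption: existence and refined asymptotics}, arXiv:2603.23771.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, {\em Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

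\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{L} P.-L. Lions, {\em Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985), 234--254.

\bibitem{V} L. V\'eron, {\em Singular solutions of some nonlinear elliptic equations}, Nonlinear Anal. 5 (1981), 225--242.

\end{thebibliography}

\end{document}
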